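\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\irr}{irr}

\title{On the middle convolution\\ of resonant and irregular systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

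\begin{document}
\maketitle

\begin{abstract}
By a theorem of Dettweiler and Reiter, the middle convolution $mc_\mu$ of Fuchsian systems corresponds to Katz' functor $MC_\lambda$ under irreducibility and rank conditions. We find the Riemann-Hilbert correspondence for $mc_\mu$ without any hypothesis. For every Fuchsian system and every $\mu\in\CC$, the monodromy and the Levelt filtrations of the convoluted system arise from those of the given one by explicit linear algebra. For systems with poles of arbitrary order, we determine the effect of $mc_\mu$ on the monodromy and on the Stokes filtrations. As an application, one can compute the monodromy of every Fuchsian system with an irreducible rigid tuple of residues.
\end{abstract}

\section{Introduction}

Let $t_1,\ldots,t_r\in\CC$ be distinct. A tuple $\ba=(a_1,\ldots,a_r)$ of complex $n\times n$ matrices defines a Fuchsian system
$$D_\ba:\ Y'=\sum_{i=1}^r\frac{a_i}{x-t_i}\,Y,$$
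and analytic continuation of its solutions gives a tuple $\Mon(D_\ba)=(A_1,\ldots,A_r)$ of monodromy matrices. The map $\ba\mapsto\Mon(D_\ba)$ is transcendental, so operations which can be followed on both of its sides are of special value.

One such operation is Katz' middle convolution \cite{Katz}. Dettweiler and Reiter \cite{DR00} gave it a multiplicative form $MC_\lambda$, acting on monodromy tuples, and an additive form $mc_\mu$, acting on residues. The main theorem of \cite{DR} (Theorems 1.2 and 6.8) says that
\begin{equation}\label{DR}
\Mon(D_{mc_\mu(\ba)})\cong MC_\lambda(\Mon(D_\ba)),\qquad\lambda=e^{2\pi i\mu},
\end{equation}
if $\mu\notin\ZZ$, the monodromy is irreducible, two of the $A_i$ differ from $1$, and
\begin{equation}\label{rank}
\rk(a_i)=\rk(A_i-1),\qquad\rk(a_1+\cdots+a_r+\mu)=\rk(\lambda A_1\cdots A_r-1).
\end{equation}
(The statement in \cite{DR} has $mc_{\mu-1}$; see Example \ref{counter} ii).) Adachi and Hiroe \cite{AH} prove (\ref{DR}) without irreducibility, and also for hyperplane arrangements, when $\mu\notin\ZZ$ and none of $a_1,\ldots,a_r,\sum a_i+\mu$ has a nonzero integer eigenvalue. For related comparison theorems see \cite{Simpson}, \cite{Hiroe}.

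These results describe cases in which the answer is $MC_\lambda$. In general, the two sides of (\ref{DR}) have different ranks, and the left side is not even determined by $\Mon(D_\ba)$ and $\mu$ (Example \ref{counter} i)). This leaves

\medskip\noindent{\bf Problem 1:} Determine the monodromy of $D_{mc_\mu(\ba)}$ for all $\ba$ and all $\mu$, in a form which can be iterated.

\medskip
The transformation $mc_\mu$ has been extended to systems with poles of higher order by Kawakami \cite{Kawakami}, Takemura \cite{Takemura} and Yamakawa \cite{Yam11}. Here one has

\medskip\noindent{\bf Problem 2:} Determine the effect of $mc_\mu$ on the monodromy and the Stokes data of such systems.

\medskip
We solve both problems. For the first, let $F_i^\alpha$, $\alpha\in\CC$, be the space of solutions whose entries lie in $z^\alpha\CC\{z\}[\log z]$, where $z=x-t_i$, or $z=1/x$ if $i=\infty$. These are the {\em Levelt filtrations} \cite{Levelt}. Write $\Mon^F(D_\ba)$ for the monodromy tuple together with these subspaces. In Section \ref{mult} we define an operation $MC^F_\mu$ on such data. It uses the block matrices of $MC_\lambda$, but with blocks whose sizes depend on $F_i^0$ and $F_i^1$.

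\begin{thm}\label{main}
For every tuple $\ba\in(\CC^{n\times n})^r$ and every $\mu\in\CC$,
$$\Mon^F(D_{mc_\mu(\ba)})\cong MC^F_\mu(\Mon^F(D_\ba)).$$
\end{thm}

For Problem 2, the role of $F_i^0$ and $F_i^1$ is taken by a pair of linear maps between finite dimensional spaces of formal solutions, the {\em formal diagram} at the singular point. The following is made precise in Theorem \ref{stokes}.

\begin{thm}\label{main2}
Let $a(x)$ be any rational square matrix vanishing at $\infty$, and let $\mu\ne0$. The monodromy and the Stokes filtrations of the middle convolution of $Y'=a(x)Y$ with $\mu$ are obtained from the monodromy, the Stokes filtrations and the formal diagrams of $Y'=a(x)Y$ by Definition \ref{conv} and Formulas (\ref{PhiS}) and (\ref{newS}).
\end{thm}

Ramification, resonance and apparent singularities are all allowed. For poles of higher order at $\infty$, see Remark \ref{infty}.

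The idea of the proof is to replace the period matrix of \cite{DR}, which may degenerate, by solutions taken modulo holomorphic functions at each $t_i$. On such microfunctions the Euler transform is invertible for every $\mu$, and it respects growth (Section \ref{euler}). It changes the connection maps between different points only by a factor $1$ or $\lambda$, which gives the global part of both theorems (Section \ref{global}). In Section \ref{local} we compute the spaces of microfunction solutions from the Levelt or Stokes filtrations, and conversely.

Several of these ingredients are due to others. The use of microfunctions and of the variation is taken from Malgrange \cite{Mal91}, and Proposition \ref{locS} is an explicit form of his local classification (loc.\ cit., Chap.\ IV). The behaviour of connection coefficients under the Euler transform goes back, for generic exponents, to Balser, Jurkat and Lutz \cite{BJL}; see also \cite{Konnai}. The linear algebra of Section \ref{diagrams} is that of the reflection functors of Crawley-Boevey and Shaw \cite{CBS} and Yamakawa \cite{Yam08}. For $D$-modules, convolution can be expressed by two Fourier transforms and a twist, and the Stokes structure of a Fourier transform is described in \cite{Mal91} and \cite{Mochizuki}. We do not use that description. Our formulas are direct, and they concern the system produced by $mc_\mu$, which need not come from a minimal extension.

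Section \ref{appl} contains two applications. For $\mu\notin\ZZ$, we show that $MC_\lambda(\Mon(D_\ba))$ is always the middle term of a three-step filtration of $\Mon(D_{mc_\mu(\ba)})$, and we determine the outer terms. Then we treat rigid Fuchsian systems with arbitrary exponents.

\section{Definition of the filtered convolution $MC^F_\mu$}\label{mult}

Throughout the paper, $\lambda=e^{2\pi i\mu}$.

\subsection{Convolution of diagrams}\label{diagrams}

A {\em diagram} consists of finite dimensional spaces $\Psi,\Phi_1,\ldots,\Phi_m$ and linear maps $u_i:\Psi\to\Phi_i$, $v_i:\Phi_i\to\Psi$ such that $A_i:=1+v_iu_i$ is invertible. Put $\Phi=\bigoplus\Phi_i$, with projectors $e_i$, and let $u:\Psi\to\Phi$, $v:\Phi\to\Psi$ have the components $u_i$, $v_i$. Define an endomorphism $B$ of $\Phi$ by its blocks $B_{ki}:\Phi_i\to\Phi_k$,
\begin{equation}\label{B}
B_{ki}=\begin{cases}\lambda u_kv_i,&i<k,\\ \lambda(1+u_kv_k)-1,&i=k,\\ u_kv_i,&i>k,\end{cases}
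\end{equation}
and define $\iota:\Psi\to\Phi$, $\pi:\Phi\to\Psi$ by
$$\iota f=(u_iA_{i+1}\cdots A_mf)_i,\qquad\pi\phi=\sum_iA_1\cdots A_{i-1}v_i\phi_i.$$
Let $N$ be the part of $B$ formed by the blocks with $i>k$. Telescoping sums give
\begin{equation}\label{tele}
u=(1-N)\iota,\qquad v=\pi(1-N),\qquad v\iota=\pi u=A_1\cdots A_m-1.
\end{equation}
Suppose that $\lambda A_1\cdots A_m=1$. Since $B=\lambda uv+(\lambda-1)(1-N)$, it follows that $B\iota=0$ and $\pi B=0$.

\begin{defn}\label{conv}
Let $\mu\ne0$ and $\lambda A_1\cdots A_m=1$. The {\em convolution} of the diagram with $\mu$ is the diagram $(\tilde\Psi,\Phi_k,\tilde u_k,\tilde v_k)$ given as follows.

i) If $\mu\notin\ZZ_{<0}$, then $\tilde\Psi=\Phi/\iota\Psi$, the map $\tilde v_k$ is induced by the inclusion $\Phi_k\subseteq\Phi$, and $\tilde u_k$ is induced by $e_kB$.

ii) If $\mu\in\ZZ_{<0}$, then $\tilde\Psi=\ker\pi$, $\tilde v_k=B|_{\Phi_k}$ and $\tilde u_k=e_k|_{\tilde\Psi}$.

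\noindent We put $\tilde A_k=1+\tilde v_k\tilde u_k$. In case i), it is induced by $B_k:=1+e_kB$.
\end{defn}

The functor $MC_\lambda$ of \cite{DR}, $\lambda\neq1$, is obtained from the same matrices $B_k$. One takes $m=r$, $\Phi_i=\Psi/\ker(A_i-1)$, $u_i$ the projection and $v_i=A_i-1$, and divides $\Phi$ by $\iota\ker(\lambda A_1\cdots A_r-1)$.

\subsection{Convolution of filtered tuples}\label{filtered}

A {\em filtered tuple} is a tuple $(A_1,\ldots,A_r)$ of automorphisms of $\Psi$, together with subspaces $F_i^\alpha\subseteq\Psi$ for $i=1,\ldots,r,\infty$ and $\alpha\in\CC$. Given $\mu$, put
\begin{equation}\label{last}
m=r+1,\qquad A_m=(\lambda A_1\cdots A_r)^{-1},\qquad F_m^\alpha=F_\infty^{\alpha+\mu}.
\end{equation}
For $i=1,\ldots,m$ let $E_i=\{f\in F_i^0\mid(A_i-1)f\in F_i^1\}$ and
\begin{equation}\label{PhiL}
\begin{gathered}
\Phi_i=(\Psi\oplus F_i^1)\big/\{(f,-(A_i-1)f)\mid f\in E_i\},\\
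u_if=[f,0],\qquad v_i[f,g]=(A_i-1)f+g.
\end{gathered}
\end{equation}
This is a diagram. Let $G_i^\alpha\subseteq\Phi_i$ be the image of $F_i^\alpha\oplus(F_i^\alpha\cap F_i^1)$.

\begin{defn}\label{MCF}
For $\mu\ne0$, form the convolution of the diagram (\ref{PhiL}) with $\mu$. Then $MC_\mu^F$ of the filtered tuple is $(\tilde A_1,\ldots,\tilde A_r)$, with the subspaces
$$\tilde F_i^\alpha=\begin{cases}\tilde u_i^{-1}(G_i^{\alpha-\mu}),&\alpha\in\ZZ_{\le0},\\ \tilde v_i(G_i^{\alpha-\mu}),&\alpha\notin\ZZ_{\le0},\end{cases}\quad(1\le i\le m),\qquad\tilde F_\infty^\alpha=\tilde F_m^{\alpha+\mu}.$$
For $\mu=0$, it is the restriction of the filtered tuple to $v\Phi\subseteq\Psi$.
\end{defn}

\section{The transformation $mc_\mu$ of differential systems}

\subsection{Definition of $mc_\mu$}

We follow \cite{Kawakami} and \cite{Yam11}. A {\em realization} $R=(V,W,T,Q,P)$ consists of finite dimensional spaces $V,W$ and linear maps $T:W\to W$, $Q:W\to V$, $P:V\to W$. We put $n=\dim V$, assume that the eigenvalues of $T$ are among the points $t_i$, and write $W=\bigoplus W_i$ for the decomposition into generalized eigenspaces. The associated system is
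$$D_R:\ Y'=a(x)Y,\qquad a(x)=Q(x-T)^{-1}P.$$
Every rational matrix $a(x)$ vanishing at $\infty$ has a realization with $\dim W$ minimal, unique up to isomorphism \cite{Yam11}. For $D_\ba$ it is given by $W_i=V/\ker a_i$ and $T|_{W_i}=t_i$, where $P$ consists of the projections and $Q$ is induced by the $a_i$.

\begin{defn}
For $\mu\ne0$ let $mc_\mu(R)=\tilde R=(\tilde V,W,T,\tilde Q,\tilde P)$, where $\tilde Q$ is the projection of $W$ onto $\tilde V=W/\ker(PQ+\mu)$ and $\tilde P\tilde Q=PQ+\mu$. The {\em middle convolution} of a system is $D_{\tilde R}$, with $R$ its minimal realization.
\end{defn}

One has $\ker(PQ+\mu)=P\ker(QP+\mu)$, so for $D_\ba$ this is the system $D_{mc_\mu(\ba)}$ of \cite{DR}, Section 5. For $\mu=0$, the definition given there amounts to restricting $\ba$ to the subspace $\sum\im a_i$ of $V$.

\subsection{Balanced realizations}

We call $R$ {\em balanced} (for $\mu$) if $QP=-\mu$. Then $a(x)=-\mu/x+O(x^{-2})$, so every solution is $x^{-\mu}$ times a function holomorphic at $\infty$. If moreover $\mu\ne0$, then $W=PV\oplus\ker Q$, and
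\begin{equation}\label{bal}
\tilde V=W/PV,\qquad\tilde Q\tilde P=\mu,\qquad mc_{-\mu}(\tilde R)\cong R.
\end{equation}

The general case reduces to this one. Let $R$ be any realization, choose a point $c$ different from the $t_i$, and put $\xi=1/(x-c)$. Write $-QP-\mu=Q_\infty P_\infty$, with $P_\infty$ the projection onto $W_\infty=V/\ker(QP+\mu)$. The realization
$$R^+=\bigl(V,\ W\oplus W_\infty,\ (T-c)^{-1}\oplus0,\ Q^+=(Q,Q_\infty),\ P^+=(P,P_\infty)\bigr)$$
is balanced. We regard $D_{R^+}$ as a system in the variable $\xi$.

\begin{lemma}\label{moeb}
The substitution $Y\mapsto\xi^{-\mu}Y$ transforms $D_R$ into $D_{R^+}$. If $\mu\ne0$, then $Y\mapsto\xi^\mu Y$ transforms $D_{mc_\mu(R)}$ into $D_{mc_\mu(R^+)}$.
\end{lemma}

\begin{proof}
The first claim follows from
$$(x-T)^{-1}dx=\bigl((\xi-(T-c)^{-1})^{-1}-\xi^{-1}\bigr)d\xi.$$
As $P_\infty$ is onto, the inclusion of $W$ identifies $\tilde V=W/P\ker P_\infty$ with $(W\oplus W_\infty)/P^+V$. Then $\tilde Q^+|_W=\tilde Q$, and the $W$-component of $\tilde P^+$ is $\tilde P$. By (\ref{bal}), the residue of $D_{mc_\mu(R^+)}$ at $\xi=0$ is $\mu-\tilde Q\tilde P$. The same identity now gives the second claim.
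\end{proof}

\begin{rem}\label{infty}
The substitution $Y\mapsto\xi^{-\mu}Y$ also turns a system with a pole of higher order at $\infty$ into one with a balanced realization. If Lemma \ref{moeb} is taken as the definition of $mc_\mu$ in that case, our results apply to all systems with rational coefficients.
\end{rem}

\subsection{Monodromy}\label{cuts}

Let $X=\CC\setminus\{t_1,\ldots,t_m\}$. Choose disjoint smooth simple cuts $\ell_i$ from $t_i$ to $\infty$, which end in horizontal half-lines pointing to the right, ordered from $\ell_1$ at the top to $\ell_m$ at the bottom. Let $U$ be their complement, and let $\arg_i$ be the branch of $\arg(x-t_i)$ on $\CC\setminus\ell_i$ which tends to $\pi$ along the negative real axis.

Let $\gamma_i$ be the positive loop around $t_i$ which crosses only $\ell_i$. Continuation along $\gamma_i$ defines an automorphism $A_i$ of the space $\Psi$ of solutions on $U$, and $A_1\cdots A_m$ is the continuation along a large positive circle. Every system of positive lassos with disjoint tails and with this product arises from such cuts.

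For $D_\ba$, complete $\gamma_1,\ldots,\gamma_r$ by a lasso $\gamma_\infty=(\gamma_1\cdots\gamma_r)^{-1}$ and take $c$ outside all lassos. One gets a system of the same kind in the $\xi$-plane. By Lemma \ref{moeb}, the monodromy and the Levelt filtrations of $D_{R^+}$ are then the $A_i$ and $F_i^\alpha$, $1\le i\le m$, with the convention (\ref{last}).

\section{The Euler transform of microfunctions}\label{euler}

\subsection{Definition and variation}

Let $\cO=\CC\{z\}$, let $\cH$ be the space of germs of holomorphic functions on the universal cover of a punctured disc around $0$, and let $\cC=\cH/\cO$. Put $MZ(z)=Z(e^{2\pi i}z)$. The {\em variation} $\var=M-1$ maps $\cC$ to $\cH$, and $\partial=d/dz$ is bijective on $\cC$.

For $\Re\mu>1$, $Z\in\cH$, $b=\varepsilon e^{i\pi}$ with $\varepsilon$ small, and $|z|<\varepsilon$, let
\begin{equation}\label{I}
I^\mu Z(z)=\frac1{\Gamma(\mu)}\int_b^zZ(\zeta)(z-\zeta)^{\mu-1}d\zeta.
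\end{equation}
The path follows $|\zeta|=\varepsilon$ up to the argument of $z$ and is radial afterwards. The branch is $\arg(z-\zeta)=\arg\zeta-\pi+\operatorname{Arg}(1-z/\zeta)$. Any part of the integral which is taken over a fixed path away from $0$ lies in $\cO$. In particular the class of $I^\mu Z$ does not depend on $\varepsilon$.

\begin{lemma}\label{group}
The $I^\mu$ extend to a group $(I^\mu)_{\mu\in\CC}$ of automorphisms of $\cC$, with
$$I^{-1}=\partial,\qquad z\partial I^\mu=I^\mu(z\partial+\mu),\qquad MI^\mu=\lambda I^\mu M.$$
If $\Re\mu>1$ and $d$ lies on the open segment from $0$ to $z$, then
\begin{equation}\label{var}
\Gamma(\mu)\var I^\mu Z(z)=\int_d^{e^{2\pi i}d}Z(\zeta)(z-\zeta)^{\mu-1}d\zeta+\int_d^z\var Z(\zeta)\,(z-\zeta)^{\mu-1}d\zeta.
\end{equation}
Here the first path is a circle, and $(z-\zeta)^{\mu-1}=z^{\mu-1}(1-\zeta/z)^{\mu-1}$.
\end{lemma}

\begin{proof}
On the ray $\arg z=\pi$, (\ref{I}) is the real Riemann-Liouville integral. The substitution $\zeta=b+s(z-b)$ shows that it preserves $\cO$. Its classical identities
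$$I^\mu I^\nu=I^{\mu+\nu},\quad\partial I^{\mu+1}=I^\mu,\quad\partial^2I^2=1,\quad zI^\mu=I^\mu z+\mu I^{\mu+1}$$
hold on $\cC$ by the identity theorem. So $I^\mu:=\partial^lI^{\mu+l}$, $l\gg0$, is a group satisfying the first two relations. The third follows on replacing $b,z,\zeta$ by their multiples by $e^{2\pi i}$.

The integrals defining $I^\mu Z(z)$ and $I^\mu Z(e^{2\pi i}z)$ have the same integrand on $|\zeta|\ge|z|$. Their difference is therefore the integral from $z$ to $e^{2\pi i}z$ along $|\zeta|=|z|$. At $\zeta=e^{i\pi}z$ one has $\arg(z-\zeta)=\arg z$, which is the stated branch. Contracting the circle to the radius $|d|$ gives (\ref{var}).
\end{proof}

If $Z$ is bounded for $\arg z\le\arg\zeta\le\arg z+2\pi$, then $d\to0$ gives
\begin{equation}\label{var0}
\var I^\mu Z(z)=\frac{z^\mu}{\Gamma(\mu)}\int_0^1\var Z(sz)\,(1-s)^{\mu-1}ds.
\end{equation}

An index $i$ on $\cO,\cH,\cC$ refers to the coordinate $z=x-t_i$. Let $h$ be holomorphic on $U$ and admit continuation along all paths in $X$. By means of $\arg_i$ it defines an element of $\cH_i$, whose class we denote by $[h]_i\in\cC_i$.

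\begin{lemma}\label{key}
Let $Z\in\cC_i$, and suppose that $h=\var Z$ and $\tilde h=\var I^\mu Z$ admit continuation along all paths in $X$. Then
$$[\tilde h]_k=\lambda I^\mu[h]_k\quad(i<k),\qquad[\tilde h]_k=I^\mu[h]_k\quad(i>k).$$
\end{lemma}

\begin{proof}
Everything commutes with $\partial$, so assume $\Re\mu>1$. Join $t_i$ to $t_k$ by a smooth simple arc $\sigma:[0,1]\to\CC$ with interior in $U$, which is straight near both ends. For $0\le s'<s\le1$ let $\omega(s,s')$ be the continuous argument of $\sigma(s)-\sigma(s')$ with $\omega(s,0)=\arg_i\sigma(s)$.

Take $d$ on $\sigma$, close to $t_i$. Since $\sigma$ is simple, the continuation of $\tilde h$ along $\sigma$ is still given by (\ref{var}), with the second integral taken along $\sigma$ and with the argument $\omega$. Modulo $\cO_k$, only the integral over the final straight piece of $\sigma$ remains. This is the radial part of (\ref{I}) for $[h]_k$, except that the argument of $x-\sigma(s')$ is $\omega(1,s')$ instead of $\arg_k\sigma(s')-\pi$.

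The difference of these arguments lies in $2\pi\ZZ$ and is continuous in $s'\in[0,1)$. So it equals its value $\arg_i(t_k)-\arg_k(t_i)+\pi$ at $s'=0$. This number does not change when $t_i$ and $t_k$ slide along their cuts. Once they lie on a vertical line far to the right, it is $2\pi$ for $i<k$ and $0$ for $i>k$.
\end{proof}

\subsection{Growth conditions}\label{growth}

Let $\cN^\alpha=z^\alpha\cO[\log z]$, and let $\cC^\alpha$ be its image in $\cC$. The map $\var:\cN^\alpha\to\cN^\alpha$ is always onto, and it is bijective for $\alpha\notin\ZZ$. For $\alpha\in\ZZ_{\ge0}$ it induces a bijection $\cC^\alpha\to\cN^\alpha$.

Let $q$ be a finite linear combination of powers $z^{-\rho}$, $\rho\in\QQ_{>0}$, and let $\theta\in\RR$. A function {\em has growth $\le q$ at $\theta$} if it is $O(|z|^{-K}e^{\Re q})$, for some $K\geq 0$, on a sector around $\arg z=\theta$. We call $q$ {\em positive} (resp.\ {\em negative}) at $\theta$ if its leading term has positive (resp.\ negative) real part on this ray. We count $q=0$ as positive. Define $\cC_\theta^{\le q}\subseteq\cC$ as follows.
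\begin{itemize}
\item If $q$ is positive at $\theta$, it consists of the classes of those $Z$ which have growth $\le q$ at $\theta$.
\item If $q$ is negative at $\theta$, it consists of the classes of those $Z$ which have an asymptotic expansion in $\CC[[z]]$ on a sector around $[\theta,\theta+2\pi]$, and for which $\var Z$ has growth $\le q$ at $\theta$.
\end{itemize}
The existence of the expansion means that $Z$ and all its derivatives are bounded on such a sector.

\begin{lemma}\label{gr}
$I^\mu\cC^\alpha=\cC^{\alpha+\mu}$ and $I^\mu\cC_\theta^{\le q}=\cC_\theta^{\le q}$.
\end{lemma}

\begin{proof}
By the group law it suffices to prove the inclusions $\subseteq$. Termwise integration gives $\partial\cC^{\alpha+1}=\cC^\alpha$, and Cauchy's estimates give $\partial\cC_\theta^{\le q}\subseteq\cC_\theta^{\le q}$. So we may assume $\Re\mu>1$ and $\Re\alpha>1$. Then (\ref{I}) preserves boundedness on any sector of finite opening.

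If $Z\in\cN^\alpha$, then $\var I^\mu Z\in\cN^{\alpha+\mu}$ by (\ref{var0}). Choose $Z_1\in\cN^{\alpha+\mu}$ with the same variation. Then $I^\mu Z-Z_1$ is single-valued and bounded, so it lies in $\cO$.

On rays close to $\theta$, and for small $|z|$, the function $|z|^{-K}e^{\Re q}$ is monotone. If $q$ is positive, it increases towards $0$, and the claim follows by estimating (\ref{I}). If $q$ is negative, it decreases towards $0$, so $\var I^\mu Z$ has growth $\le q$ by (\ref{var0}). The derivatives of $I^\mu Z$ are bounded because $\partial^kI^\mu Z\equiv I^\mu\partial^kZ$ modulo $\cO$.
\end{proof}

\section{Compatibility of the two convolutions}\label{global}

\subsection{The diagram of a realization}

Let $R$ be any realization, with singular points $t_1,\ldots,t_m$, and let $\Psi$ be the space of solutions of $D_R$ on $U$. Put
\begin{equation}\label{Phi}
\begin{gathered}
\Phi_i=\{Z\in\cC_i\otimes W\mid(x-T)Z'=PQZ\},\\
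u_if=\partial^{-1}[(x-T)^{-1}Pf]_i,\qquad v_iZ=Q\var Z.
\end{gathered}
\end{equation}
For $f\in\Psi$ one has $Qu_if=\partial^{-1}[f']_i=[f]_i$, and hence $u_if\in\Phi_i$. For $Z\in\Phi_i$, the function $h=\var Z$ solves $h'=(x-T)^{-1}PQh$. So it admits continuation along all paths in $X$, and $Qh\in\Psi$. Moreover,
\begin{equation}\label{uv}
v_iu_i=A_i-1,\qquad u_kv_iZ=[\var Z]_k.
\end{equation}

\begin{lemma}\label{dim}
i) $\dim\Phi_i=\dim W_i$.

ii) Let $g$ be a solution on $U$ of the adjoint system $g'=-ga$. If $gf=0$ for all $f\in v\Phi$, then $g$ is entire.
\end{lemma}

\begin{proof}
i) By the index theorem of \cite{Mal74}, an operator $C_1\partial+C_0$ with holomorphic $l\times l$ coefficients and $\det C_1\neq0$ has index $l-\operatorname{ord}\det C_1$ on $\cO^l$. So $(x-T)\partial-PQ$ has index $\dim W-\dim W_i$ on $\cO_i\otimes W$. On $\cH_i\otimes W$ it is onto, with a kernel of dimension $\dim W$. Now apply the snake lemma.

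ii) As $g$ annihilates all $(A_i-1)\Psi$, it is single-valued on $X$. Given $h\in\cO_i\otimes V$, solve $Y'=aY+h$ in $\cH_i\otimes V$. Then $Z=\partial^{-1}[(x-T)^{-1}PY]$ satisfies $QZ=[Y]$, so $Z\in\Phi_i$ and $v_iZ=\var Y$. Since $(gY)'=gh$, we get $\oint_{t_i}gh\,dx=g\var Y=0$. This holds for all $h$, so $g$ is holomorphic at $t_i$.
\end{proof}

\subsection{The correspondence for diagrams}

\begin{thm}\label{diag}
Let $\mu\ne0$ and let $R$ be balanced. The diagram of $mc_\mu(R)$ is isomorphic to the convolution of the diagram of $R$ with $\mu$. On the spaces $\Phi_i$, the isomorphism is $I^\mu$.
\end{thm}

\begin{proof}
In this proof a tilde refers to the diagram of $\tilde R=mc_\mu(R)$. The behaviour of the solutions at $\infty$ gives $A_1\cdots A_m=\lambda^{-1}$ and $\tilde A_1\cdots\tilde A_m=\lambda$. By Lemma \ref{group},
$$(x-T)\partial I^\mu=I^\mu\bigl((x-T)\partial+\mu\bigr).$$
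Since $\tilde P\tilde Q=PQ+\mu$, the map $I^\mu$ is an isomorphism $\Phi_i\to\tilde\Phi_i$, and we identify these spaces. Then
\begin{equation}\label{uvB}
\tilde u\tilde v=B.
\end{equation}
Off the diagonal this is (\ref{uv}) and Lemma \ref{key}. On the diagonal it follows from $u_iv_i=M-1$ and $MI^\mu=\lambda I^\mu M$. Also $\dim\Phi=\dim W=\dim\Psi+\dim\tilde\Psi$, by Lemma \ref{dim} i) and (\ref{bal}).

For $\mu\notin\ZZ_{<0}$ it suffices, by (\ref{uvB}), to show that
\begin{equation}\label{exact}
0\longrightarrow\Psi\stackrel{\iota}{\longrightarrow}\Phi\stackrel{\tilde v}{\longrightarrow}\tilde\Psi\longrightarrow0
\end{equation}
is exact. In view of the dimensions, we need that $\iota$ is injective, $\tilde v$ is onto, and $\tilde v\iota=0$.

\smallskip
{\em Case $\mu\notin\ZZ$.} Apply the last identity of (\ref{tele}) to both diagrams. Since $\lambda\ne1$, it shows that $\iota$ and $\tilde u$ are injective and that $\tilde v$ is onto. From $\tilde u\tilde v\iota=B\iota=0$ we get $\tilde v\iota=0$.

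\smallskip
{\em Case $\mu\in\ZZ_{>0}$.} If $\iota f=0$, then $uf=0$ by (\ref{tele}), so $[f]_i=0$ for all $i$. Thus $f$ is entire and $O(x^{-\mu})$, and $f=0$. The solutions of the adjoint of $D_{\tilde R}$ are also $O(x^{-\mu})$, so $\tilde v$ is onto by Lemma \ref{dim} ii).

For $f\in\Psi$, let $H$ be a $(\mu+1)$-fold primitive of $(x-T)^{-1}Pf$ on $U$, and let $M_i$ denote continuation along $\gamma_i$. As $I^\mu=\partial^{-\mu}$, the $i$-th component of $\iota f$ is identified with $[M_{i+1}\cdots M_mH]_i\in\tilde\Phi_i$. Hence
$$\tilde v\iota f=\tilde Q\sum_i(M_i-1)M_{i+1}\cdots M_mH=\tilde Q(M_1\cdots M_m-1)H.$$
Near $\infty$, the function $(x-T)^{-1}Pf$ is a Laurent series $x^{-\mu-1}Pf_0+O(x^{-\mu-2})$ with $f_0\in V$. So $H$ is a multiple of $Pf_0\log x$ plus a single-valued function. Since $\tilde QP=0$, we get $\tilde v\iota f=0$.

\smallskip
{\em Case $\mu\in\ZZ_{<0}$.} By (\ref{bal}), the previous case applies to $\tilde R$ and $-\mu$. It shows that $\tilde\iota$ maps $\tilde\Psi$ isomorphically onto $\ker v$. By (\ref{uvB}), both diagrams have the same $N$. So (\ref{tele}) shows that $\tilde u=(1-N)\tilde\iota$ maps $\tilde\Psi$ isomorphically onto $(1-N)\ker v=\ker\pi$. With (\ref{uvB}), this is the claim.
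\end{proof}

\section{The Riemann-Hilbert correspondence for $mc_\mu$}\label{local}

It remains to express the diagram (\ref{Phi}) by classical invariants. In local statements we fix $t_i$ and drop the index $i$ from $A,\Phi,u,v,F,E$.

\subsection{Levelt filtrations}

Put $G^\alpha=\Phi\cap(\cC^\alpha\otimes W)$.

\begin{prop}\label{locL}
i) Let $R$ be any realization with $T$ semisimple. Then $F^\alpha=u^{-1}(G^\alpha)$ for $\alpha\in\ZZ_{\le0}$, and $F^\alpha=v(G^\alpha)$ for all other $\alpha$.

ii) If $R$ is the minimal realization of a Fuchsian system, then $\Phi,u,v$ and the $G^\alpha$ are given by the formulas of Section \ref{filtered}.
\end{prop}

\begin{proof}
i) Clearly $vG^\alpha\subseteq F^\alpha$. Since $(x-T)^{-1}$ has at most a simple pole, also $uF^\alpha\subseteq G^\alpha$. If $\alpha\notin\ZZ$, then $vu=M-1$ is bijective on $F^\alpha$, and the claim follows. If $\alpha\in\ZZ_{\le0}$, it follows from $Quf=[f]$ and $\cO\subseteq\cN^\alpha$.

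Now let $\alpha\in\ZZ_{>0}$. Write $\var^{-1}$ for the inverse of $\var:\cC^0\to\cN^0$. For $g\in F^\alpha$ put
$$\kappa g=\partial^{-1}\var^{-1}\bigl((x-T)^{-1}Pg\bigr)\in\cC^\alpha\otimes W.$$
The derivatives of $Q\kappa g$ and $\var^{-1}g$ lie in $\cC^0\otimes V$ and have variation $g'$. So $Q\kappa g=\var^{-1}g$. Next, $(x-T)(\kappa g)'$ and $PQ\kappa g$ lie in $\cC^0\otimes W$ and have variation $Pg$. So $\kappa g\in G^\alpha$ and $v\kappa g=g$, which proves i). Conversely, if $Z\in G^\alpha$, then $Z'\in\cC^0\otimes W$ has variation $(x-T)^{-1}PvZ$, whence $Z=\kappa vZ$. Thus $\kappa:F^\alpha\to G^\alpha$ is inverse to $v$.

ii) We claim that $\Psi\oplus F^1\to\Phi$, $(f,g)\mapsto uf+\kappa g$, is onto. Given $Z\in\Phi$, choose representatives $Y,w$ of $QZ,Z'$. The component $V\to W_i$ of $P$ is onto, so
$$(x-T)w-PY\in\cO\otimes W=(x-T)(\cO\otimes W)+PV.$$
We may therefore assume $w=(x-T)^{-1}PY$. Then $h=Y'-aY=Y'-Qw$ is holomorphic.

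The equation $Y_1'=aY_1+h$ has a solution $Y_1=\sum_{k\ge1}z^kp_k(\log z)$ in $\cN^1\otimes V$, by Frobenius' method. Indeed, the operators $k-a_i+d/d(\log z)$ are onto on polynomials, almost all of them preserve the degree, and formal solutions at a Fuchsian point converge. Now $f=Y-Y_1\in\Psi$, and $(Z-uf)'=[(x-T)^{-1}PY_1]$ lies in $\cC^0\otimes W$. So $Z-uf\in G^1=\kappa F^1$, as claimed.

One has $uf+\kappa g=0$ if and only if $uf\in G^1$ and $g=-(A-1)f$. We show that $uf\in G^1$ is equivalent to $f\in E$. Note that $f\in E$ just means $[f]\in\cC^1\otimes V$, and this follows from $uf\in G^1$. Conversely, for $f\in E$ the element $Z=uf-\kappa(A-1)f$ satisfies $QZ=0$. Then $(x-T)Z'=0$, so $Z'$ has values in $W_i$. As $Q$ is injective on $W_i$, we get $Z=0$. This proves (\ref{PhiL}).

It remains to see that $G^\alpha=uF^\alpha+\kappa(F^\alpha\cap F^1)$. For $\alpha\in\ZZ_{>0}$ this was shown in i). For $\alpha\in\ZZ_{\le0}$ it follows from $\Phi=u\Psi+\kappa F^1$, $\kappa F^1\subseteq G^\alpha$ and i). For $\alpha\notin\ZZ$, one has $F^\alpha\cap F^1=0$, and $uv=M-1$ is bijective on $G^\alpha$, so $G^\alpha=uF^\alpha$.
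\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be the minimal realization of $D_\ba$. Then $R^+$ is the minimal realization of the Fuchsian system with residues $a_1,\ldots,a_r$ and $-\mu-\sum a_i$. By Section \ref{cuts} and Proposition \ref{locL} ii), its diagram and its spaces $G_i^\alpha$ are those attached to $\Mon^F(D_\ba)$ in Section \ref{filtered}.

Let $\mu\ne0$. Theorem \ref{diag} gives the diagram of $mc_\mu(R^+)$, and so its monodromy. By Lemma \ref{gr}, its space $\tilde G_i^\alpha$ corresponds to $G_i^{\alpha-\mu}$. Proposition \ref{locL} i), which does not require minimality, shows that its Levelt filtrations are the $\tilde F_i^\alpha$ of Definition \ref{MCF}. By Lemma \ref{moeb}, multiplication by $\xi^{-\mu}$ leads back to $D_{mc_\mu(\ba)}$. This leaves the data at $t_1,\ldots,t_r$ unchanged and gives $\tilde F_\infty^\alpha=\tilde F_m^{\alpha+\mu}$.

Let $\mu=0$. We must show that $\sum v_i\Phi_i$ is the space of solutions with values in $V_0=\sum\im a_i=\im Q^+$. It is contained in this space by (\ref{Phi}). An adjoint solution $g$ which annihilates it is entire in $\xi$, by Lemma \ref{dim} ii), and bounded. So $g$ is constant, $ga_i=0$ for all $i$, and $g$ annihilates $V_0$. This gives the other inclusion.
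\end{proof}

\begin{rem}
For $\mu\neq0$, the same proof describes the convolution $D_{c_\mu(\ba)}$ of rank $nr$ of \cite{DR}. One takes $W_1=\cdots=W_r=W_\infty=V$, with the identity as each component of $P^+$. Then $uf\in G^1$ if and only if $f\in F^1$. So the only change is to replace $E_i$ by $F_i^1$ in (\ref{PhiL}).
\end{rem}

\subsection{Stokes filtrations}

Now $R$ is an arbitrary realization. The {\em Stokes filtration} at $t_i$ consists of the spaces $\Psi_\theta^{\le q}$ of solutions of growth $\le q$ at $\theta$. The sum of those with $q$ negative at $\theta$ is the space $\Psi_\theta^{<0}$ of flat solutions. Let $\cS$ be the sheaf on $\RR$ of germs of holomorphic functions on sectors, and $\cS^{<0}$ the subsheaf of flat germs. Put $\hat\cO=\CC[[z]]$ and $\hat\cN=\sum_\alpha z^\alpha\hat\cO[\log z]$. We use the following classical facts, see \cite{Mal91}, Chap.\ III and IV, and \cite{PS}, Chap.\ 3 and 7.
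\begin{itemize}
\item[(a)] (Borel-Ritt) Asymptotic expansion embeds $\hat\cN$ into $\Gamma(\RR,\cS/\cS^{<0})$, compatibly with $\partial$, $M$ and multiplication by meromorphic germs.
\item[(b)] (Hukuhara-Turrittin) The operator $\partial-a$ is onto on $\hat\cN\otimes V$ and on the stalks of $\cS^{<0}\otimes V$. Its kernel $\hat\Psi$ on $\hat\cN\otimes V$ is identified by (a) with $\Psi_\theta^{\le0}/\Psi_\theta^{<0}$, for each $\theta$. One has $\Psi_\theta^{\le q}=\Psi_{\theta-\varepsilon}^{\le q}\cap\Psi_{\theta+\varepsilon}^{\le q}$ for small $\varepsilon>0$.
\item[(c)] (Malgrange-Sibuya) $H^1(\RR/2\pi\ZZ,\cS^{<0})=\hat\cO/\cO$. Hence every $M$-invariant section of $\cS/\cS^{<0}$ is the sum of an element of $\hat\cO$ and a single-valued element of $\cH$.
\end{itemize}
By the last part of (b), it suffices to know $\Psi_\theta^{\le q}$ when $q$ is positive or negative at $\theta$.

Let $\Sigma=\Gamma(\RR,\Psi/\Psi^{<0})$. Its elements are the families $s(\theta)\in\Psi/\Psi_\theta^{<0}$ which are locally represented by a constant vector, and $M$ acts by $(Ms)(\theta)=As(\theta+2\pi)$. Both $\Psi$ and $\hat\Psi$ map to $\Sigma$. By (b), $\Sigma$ is the space of solutions of $D_R$ in $\Gamma(\RR,\cS/\cS^{<0})$.

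The {\em formal diagram} $\hat u:\hat\Psi\to\hat\Phi$, $\hat v:\hat\Phi\to\hat\Psi$ is defined by (\ref{Phi}), with $\hat\cN/\hat\cO$ in place of $\cC$. It involves formal series only.

\begin{prop}\label{locS}
i) There is an isomorphism
\begin{equation}\label{PhiS}
\Phi\cong\frac{\{(s,\hat Z,f)\in\Sigma\oplus\hat\Phi\oplus\Psi\ \mid\ (M-1)s+\hat v\hat Z=f\text{ in }\Sigma\}}{\{(h,-\hat uh,0)\mid h\in\hat\Psi\}},
\end{equation}
under which $uf=[f,0,(A-1)f]$ and $v[s,\hat Z,f]=f$.

ii) Put $\Phi_\theta^{\le q}=\Phi\cap(\cC_\theta^{\le q}\otimes W)$. If $q$ is positive at $\theta$, then
$$\Phi_\theta^{\le q}=\{[s,\hat Z,f]\mid s(\theta)\in\Psi_\theta^{\le q}/\Psi_\theta^{<0}\},\qquad\Psi_\theta^{\le q}=u^{-1}(\Phi_\theta^{\le q}).$$
If $q$ is negative at $\theta$, then
$$\Phi_\theta^{\le q}=\{[s,0,f]\mid s=0\text{ on }[\theta,\theta+2\pi],\ f\in\Psi_\theta^{\le q}\},\qquad\Psi_\theta^{\le q}=v(\Phi_\theta^{\le q}).$$
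\end{prop}

In (\ref{PhiS}), the section $s$ is determined by $\hat Z$, $f$ and its restriction to one period, on which $\Psi_\theta^{<0}$ jumps finitely often. So (\ref{PhiS}) is given by finitely many linear equations.

\begin{proof}
i) On pairs $\eta=(Y,w)$ with values in $V\oplus W$, consider the operator
$$L\eta=(Y'-Qw,\ (x-T)w-PY).$$
We omit the factor $V\oplus W$ from the notation. Over a module on which $z$ is invertible, one can eliminate $w$. Then $\ker L$ is the space of solutions of $D_R$, and $L$ is onto if $\partial-a$ is. Over $\cC$ and $\hat\cN/\hat\cO$, where $\partial$ is invertible, $Z\mapsto(QZ,Z')$ identifies $\Phi$ and $\hat\Phi$ with $\ker L$. Thus
$$\Phi=\{\eta\in\cH\mid L\eta\in\cO\}/\cO,\qquad\hat\Phi=\{\hat\eta\in\hat\cN\mid L\hat\eta\in\hat\cO\}/\hat\cO.$$
The maps $u,\hat u$ send a solution to its class, and $v,\hat v$ are $M-1$.

Given $\eta$, choose by (b) an $\hat\eta\in\hat\cN$ with $L\hat\eta=L\eta$. Then $s=\eta-\hat\eta$ lies in $\Sigma$, and we send $\eta$ to $(s,[\hat\eta],\var\eta)$. This triple satisfies the equation in (\ref{PhiS}). It is unchanged if an element of $\cO$ is added to both $\eta$ and $\hat\eta$. The different choices of $\hat\eta$ give exactly its coset modulo the denominator. So we have a well-defined map, and the formulas for $u$ and $v$ are clear.

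If $\eta$ is sent to zero, then $\var\eta=0$, and we can choose $\hat\eta\in\hat\cO$ with $s=0$. So $\eta$ is single-valued and bounded, and $\eta\in\cO$.

For surjectivity, let $(s,[\hat\eta],f)$ be given. The entries of $f$ are finite sums of terms $z^\alpha(\log z)^k$ with single-valued coefficients, so $f=\var\eta_0$ for some $\eta_0\in\cH$. The section $s+\hat\eta-\eta_0$ is $M$-invariant. By (c), after changing $\hat\eta$ by an element of $\hat\cO$, it equals a single-valued $\eta_1\in\cH$. Then $\eta=\eta_0+\eta_1$ satisfies $\eta=s+\hat\eta$ and $\var\eta=f$. The function $L\eta$ is single-valued and has the expansion $L\hat\eta\in\hat\cO$ in all directions. So $L\eta=L\hat\eta\in\cO$, and $\eta$ is a preimage.

ii) By Lemma \ref{gr} with $\mu=\pm1$, the entries of $Z$ lie in $\cC_\theta^{\le q}$ if and only if those of $\eta=(QZ,Z')$ do.

Let $q$ be positive at $\theta$. Since $\eta=s+\hat\eta$ and $\hat\eta$ has growth $\le0$, the function $\eta$ has growth $\le q$ at $\theta$ if and only if $s(\theta)$ has. The formula for $u$ gives the second assertion.

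Let $q$ be negative at $\theta$. If $\eta$ has an expansion in $\hat\cO$ around $[\theta,\theta+2\pi]$, then this expansion is a possible choice of $\hat\eta$. The triple becomes $(s,0,f)$ with $s=0$ on that interval. The converse follows from $\eta=s+\hat\eta$. Finally, let $f\in\Psi_\theta^{\le q}$. As $f$ is flat near $\theta$, the zero section on $[\theta,\theta+2\pi]$ extends to a section $s\in\Sigma$ with $Ms=s+f$. Then $[s,0,f]\in\Phi_\theta^{\le q}$ is mapped to $f$ by $v$.
\end{proof}

Together with Lemma \ref{moeb}, the next result proves Theorem \ref{main2}.

\begin{thm}\label{stokes}
Let $\mu\ne0$ and let $R$ be any balanced realization. At each $t_i$, form $\Phi_i,u_i,v_i$ and $\Phi_{i,\theta}^{\le q}$ by the formulas of Proposition \ref{locS}. Let $(\tilde\Psi,\Phi_i,\tilde u_i,\tilde v_i)$ be the convolution of this diagram with $\mu$. Then the solution space of $D_{mc_\mu(R)}$ can be identified with $\tilde\Psi$ in such a way that the monodromy is $(\tilde A_1,\ldots,\tilde A_m)$ and the Stokes filtrations are
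\begin{equation}\label{newS}
\tilde\Psi_{i,\theta}^{\le q}=\begin{cases}\tilde u_i^{-1}(\Phi_{i,\theta}^{\le q}),&q\text{ positive at }\theta,\\ \tilde v_i(\Phi_{i,\theta}^{\le q}),&q\text{ negative at }\theta.\end{cases}
\end{equation}
\end{thm}

\begin{proof}
The monodromy is given by Theorem \ref{diag} and Proposition \ref{locS} i). By Lemma \ref{gr}, the map $I^\mu$ identifies the spaces $\Phi_{i,\theta}^{\le q}$ of $R$ and of $mc_\mu(R)$. Now apply Proposition \ref{locS} ii) to $mc_\mu(R)$.
\end{proof}

The formal diagrams can be dispensed with under an analogue of (\ref{rank}). Let $h_i$ be the dimension of the space of formal Laurent series solutions at $t_i$. Let $\irr_i$ be Malgrange's irregularity, that is, the index of $\partial-a$ on $(\hat\cO/\cO)\otimes V$ \cite{Mal74}.

\begin{cor}\label{pure}
Let $R$ be balanced and $\mu\notin\ZZ$. If $\dim W_i=n+\irr_i-h_i$ for all $i$, then the monodromy and Stokes filtrations of $D_{mc_\mu(R)}$ depend only on those of $D_R$ and on $\lambda$.
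\end{cor}

\begin{proof}
The snake lemma gives $\dim\Phi=n-\ind(L,\cO)$ and $\dim\hat\Phi=\dim\hat\Psi-\ind(L,\hat\cO)$. As $z$ is invertible on $\hat\cO/\cO$, one has $\ind(L,\hat\cO)-\ind(L,\cO)=\irr_i$. By Lemma \ref{dim} i), the hypothesis says $\dim\hat\Phi=\dim\hat\Psi-h_i=\rk(\hat v\hat u)$. So the formal diagram is $\hat\Phi=(M-1)\hat\Psi$, with $\hat u=M-1$ and $\hat v$ the inclusion.
\end{proof}

\begin{ex}
Let $R$ be minimal and balanced, with $n=1$, $m=2$ and $\mu\notin\ZZ$. Let $a(x)$ have a pole of order $k+1\ge2$ at $t_1$ and a simple pole with non-integral residue at $t_2$. Number consecutively by $j\in\ZZ$ the intervals of directions in which the solution grows exponentially at $t_1$. There $\hat\Psi=\hat\Phi=0$, and
$$\tilde\Psi\cong\Phi_1=\{((s_j),f)\mid A_1s_{j+k}-s_j=f\text{ for all }j\},$$
with $\tilde A_1(s,f)=\lambda(s+f,A_1f)$. The solution $(s,f)$ of the convoluted system has moderate growth in the $j$-th interval if and only if $(\lambda-1)s_j+\lambda f=0$. It is flat between the $(j-1)$-th and the $j$-th interval if and only if $s_j=\cdots=s_{j+k-1}=0$.
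\end{ex}

\section{Applications}\label{appl}

\subsection{Comparison with $MC_\lambda$}

Let $\ba$ be arbitrary and $\mu\notin\ZZ$. Use the notation (\ref{last}), and put $a_m=-\mu-a_1-\cdots-a_r$. Let $\chi_i$ be the monodromy of $(x-t_i)^\mu$ for $i\le r$, and let $\chi_m$ be the trivial character. Put
$$d_i^-=\dim\frac{\ker(A_i-1)}{\ker(A_i-1)\cap F_i^0},\qquad d_i^+=\dim\frac{F_i^1}{F_i^1\cap(A_i-1)F_i^0}.$$

\begin{cor}\label{three}
The solution space $\tilde\Psi$ of $D_{mc_\mu(\ba)}$ has invariant subspaces $\Psi^-\subseteq\Psi^+$ with
$$\Psi^-\cong\bigoplus_{i=1}^m\chi_i^{\oplus d_i^-},\qquad\Psi^+/\Psi^-\cong MC_\lambda(\Mon(D_\ba)),\qquad\tilde\Psi/\Psi^+\cong\bigoplus_{i=1}^m\chi_i^{\oplus d_i^+}.$$
One has $d_i^-+d_i^+=\rk(a_i)-\rk(A_i-1)$. In particular, (\ref{DR}) is equivalent to (\ref{rank}).
\end{cor}

\begin{proof}
In the diagram (\ref{PhiL}), let $\Phi_i^+=u_i\Psi$ and $\Phi_i^-=u_i\ker(A_i-1)$. Then $\dim\Phi_i^-=d_i^-$, $\dim\Phi_i/\Phi_i^+=d_i^+$ and $\Phi_i^+/\Phi_i^-=\Psi/\ker(A_i-1)$. Since $\dim\Phi_i=\rk(a_i)$ by Lemma \ref{dim}, the numerical formula follows.

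By (\ref{B}), the map $B$ acts as $\lambda-1$ on $\Phi^-=\bigoplus\Phi_i^-$ and on the quotient of $\Phi$ by $\Phi^+=\bigoplus\Phi_i^+$. So $B_1,\ldots,B_r$ act on the $i$-th summands of these spaces through $\chi_i$. One has $\iota\Psi\subseteq\Phi^+$, and $\iota\Psi\cap\Phi^-=0$ because $v\iota=\lambda^{-1}-1$. Let $\Psi^\pm$ be the images of $\Phi^\pm$ in $\Phi/\iota\Psi$. Then
$$\Psi^+/\Psi^-=\Bigl(\bigoplus_{i=1}^m\Psi/\ker(A_i-1)\Bigr)\Big/\iota\Psi.$$
The last component of $\iota f$ is the class of $f$. So this space is the quotient of the first $r$ summands by $\iota\ker(A_m-1)$, which is $MC_\lambda$.
\end{proof}

\begin{ex}\label{counter}
i) Let $n=1$, $\ba=(\frac15,\frac15,1,-1)$ and $\mu\in\frac15+\ZZ$. Then $\tilde\Psi$ is the sum of the four lines $\Phi_1,\ldots,\Phi_4$. One has $u_3=0$ and $v_4=0$, and all other $u_i,v_i$ are nonzero. On $MC_\lambda(\Mon(D_\ba))$, the loops $\gamma_3,\gamma_4$ act trivially and $\gamma_1$ does not.

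A submodule of $\tilde\Psi$ on which $\gamma_1$ acts nontrivially contains $\Phi_1$, which is moved by $B_4$. A quotient on which $\gamma_3$ acts trivially kills $\Phi_3$, hence also $(B_1-1)\Phi_3=\Phi_1$, so $\gamma_1$ acts trivially on it. Thus $MC_\lambda(\Mon(D_\ba))$ is neither a submodule nor a quotient of $\tilde\Psi$. In \cite{DR}, Remark 6.9 b), ``factor system'' should therefore be read as ``subquotient''.

The character $\chi_4$ occurs as a submodule of $\tilde\Psi$. The character $\chi_3$ does not, since $\Phi_3$ is not invariant. So exchanging $a_3$ and $a_4$ changes $\Mon(D_{mc_\mu(\ba)})$, although it preserves $\Mon(D_\ba)$.

ii) Let $n=1$, $\ba=(\frac13,\frac13)$ and $\mu=-\frac23$. Then (\ref{rank}) holds, and $MC_\lambda(\Mon(D_\ba))$ has rank $1$, whereas $mc_{\mu-1}(\ba)$ has rank $2$. So the same $\mu$ has to be used in (\ref{DR}) and in (\ref{rank}).
\end{ex}

\subsection{Rigid Fuchsian systems}

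Let $\ba$ be irreducible as a tuple of matrices, and put $a_\infty=-\sum a_i$. The tuple is {\em rigid} if the dimensions of the centralizers of $a_1,\ldots,a_r,a_\infty$ add up to $(r-1)n^2+2$. The construction in \cite{DR}, Section 7.1, chooses the exponents modulo $\ZZ$ so that (\ref{rank}) holds at each step. It is pointed out there that, for a given rigid tuple, the irreducibility of the monodromy is hard to decide. (For rigid scalar equations, see Oshima's criterion in \cite{Oshima}.) With Theorem \ref{main}, no choice of exponents is needed.

\begin{cor}
Let $\ba$ be irreducible and rigid, and let $\Lambda\subseteq\CC$ be the additive group generated by the eigenvalues of $a_1,\ldots,a_r,a_\infty$. Then $\Mon^F(D_\ba)$ is defined over $K=\QQ(e^{2\pi i\alpha}:\alpha\in\Lambda)$, and it is computed by finitely many steps of linear algebra over $K$. The irreducibility of the monodromy reduces to a rank computation over $K$.
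\end{cor}

\begin{proof}
By the additive Katz algorithm (\cite{DR00}, Appendix A), $\ba$ arises from a tuple of rank one with entries in $\Lambda$ by a sequence of scalar additions and convolutions $mc_\mu$, with all parameters in $\Lambda$. In rank one, $\Mon^F$ is read off from the exponents. Adding $\delta$ to $a_i$ multiplies $A_i$ by $e^{2\pi i\delta}$ and shifts the indices of $F_i$ and $F_\infty$ by $\delta$ and $-\delta$. Each $mc_\mu$ acts through $MC^F_\mu$, by Theorem \ref{main}, and this operation is defined over $K$. By Burnside's theorem, the resulting tuple is irreducible if and only if the words of length less than $n^2$ in the $A_i$ span $K^{n\times n}$.
\end{proof}

\end{document}
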